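# Path-Dependent Ergodic Backward SDEs without Dissipativity: Uniqueness and the Optimal Rate of Convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ergodic backward SDE with time dependence and infinite delay introduced by Lin, Lise and Touzi. They proved existence for dissipative drifts and additive noise, and uniqueness of the ergodic function up to a bounded error. We replace dissipativity by a stability condition at infinity, allow path-dependent volatility and unbounded costs, and prove existence and uniqueness of the whole regular Markov solution. If the memory fades at rate $\theta$ and the Hamiltonian is $L$-Lipschitz in $z$, the normalized finite-horizon solutions converge at rate $T^{-\kappa}$ for every $\kappa<2\theta/L^2$. The exponent $2\theta/L^2$ is optimal, even for an Ornstein–Uhlenbeck state. The rate becomes exponential when the $z$-gradient of the Hamiltonian is Hölder continuous.

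## 1 Introduction

Consider the minimization of a long run average cost
$$\limsup_{T\to\infty}\frac1T\,\mathbb E^\alpha\int_0^T f(t,\mathcal X_t,\alpha_t)\,dt ,$$
where $\alpha$ acts on the drift of a diffusion $X$, and $\mathcal X_t$ is the whole past of $X$ at time $t$. With $H:=\inf_\alpha\{f+\alpha\cdot z\}$, dynamic programming leads to the ergodic backward SDE
$$Y_t-\Lambda(t)=Y_T-\Lambda(T)+\int_t^TH(s,\mathcal X_s,Z_s)\,ds-\int_t^TZ_s\cdot dW_s,\qquad t\le T, \tag{1.1}$$
whose unknowns are the processes $Y,Z$ and a deterministic function $\Lambda$.

For autonomous Markov systems one can take $\Lambda(t)=\lambda t$, and the theory goes back to Fuhrman, Hu and Tessitore [8]. Their dissipativity condition was relaxed by Debussche, Hu and Tessitore [7], and Hu and Lemonnier [12] treated multiplicative noise. Exponential convergence of the finite-horizon problems was obtained by Hu, Madec and Richou [13], in [12], and by Conforti [6]. For time-periodic coefficients we refer to Cohen and Fedyashov [5] and to Ma and Zhao [15]. Zhao and Zhao [18] recently proved a weighted oscillation contraction for sublinear Markov semigroups. Beyond the dissipative case, these works use couplings in which trajectories meet, or minorization and Harnack estimates. Such tools are not available with infinite delay, because two different pasts never merge.

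The path-dependent equation (1.1) is due to Lin, Lise and Touzi [14]. Their main result [14, Theorem 3.3] assumes additive noise, a bounded $H(\cdot,\cdot,0)$, and a dissipative drift, under which any two trajectories contract. It produces a solution along a subsequence of horizons, and shows that $\Lambda$ is unique up to a bounded function. They obtain uniqueness of $(Y-\Lambda,Z)$, and a feedback form for $Z$, when there is no delay [14, Section 7.2].

This paper strengthens that theorem in three ways.

- **Weaker assumptions.** We only ask that the noiseless equation brings large paths back towards a bounded set. The volatility may depend on the path, and $H(t,\cdot,0)$ may grow linearly.
- **Full uniqueness.** With infinite delay, $Z$ is a function of $(t,\mathcal X_t)$, and $(Y-\Lambda,Z)$ is unique, up to an additive constant in the first component, among regular Markov solutions. The growth threshold in the regularity condition is sharp.
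- **The optimal rate.** The whole family of finite-horizon solutions converges, at rate $T^{-\kappa}$ for all $\kappa<2\theta/L^2$. For every $\kappa>2\theta/L^2$ we construct a control problem, within the assumptions of [14], whose error is at least $cT^{-\kappa}$. Thus the exponential convergence of the Markov theory fails. It is restored when $\nabla_zH$ is Hölder continuous.

The last two points are new, to our knowledge, even under the assumptions of [14].

The difficulty is that linearizing $H$ produces a bounded drift with no continuity in the past, and the perturbed dynamics need not mix. We avoid any mixing property for it. In a time $N$, two paths can be brought within a distance of about $e^{-\theta N}$, and a drift bounded by $L$ reduces probabilities by at most a factor of about $e^{-L^2N/2}$. The oscillation of the difference of two solutions therefore falls to $e^{-\theta N}$ after a time $e^{L^2N/2}$. This explains the exponent.

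Several ingredients are borrowed. The weighted seminorms are those of Hairer and Mattingly [9]. The coupling by change of measure comes from Hairer, Mattingly and Scheutzow [10] and, for infinite delay, from Bao, Wang and Yuan [1]. For its use with entropy bounds, see Butkovsky, Kulik and Scheutzow [3]. Our slowly converging example is inspired by the majority rule of Bramson and Kalikow [2].

Section 2 sets up the framework and Section 3 states the results. Section 4 studies the forward equation, and Section 5 proves well-posedness and the polynomial rate. Section 6 shows that this rate is optimal. Section 7 deals with smooth Hamiltonians and with the representation of $\Lambda$.

## 2 General framework

### 2.1 Notations

Fix $d\ge1$ and $\theta,L>0$.

- $\mathcal C_\theta$ is the separable Banach space of continuous $\xi:(-\infty,0]\to\mathbb R^d$ for which $e^{\theta s}\xi_s$ converges as $s\to-\infty$, with norm $|\xi|_\theta:=\sup_{s\le0}e^{\theta s}|\xi_s|$. The zero path is $\mathbf 0$, and $V(\xi):=1+|\xi|_\theta$.
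- Given an initial time $\tau$, $W$ is a Brownian motion started at $\tau$, with its completed filtration. The spaces $\mathbb S^2$ and $\mathbb H^2$ are the usual ones, on bounded time intervals.
- $\mathcal P$ is the set of progressively measurable processes $\beta$ with $|\beta|\le L$. On a bounded interval, $\mathbb P^\beta$ is the Girsanov measure under which $W^\beta:=W-\int\beta\,ds$ is a Brownian motion. The norm of $L^4(\mathbb P^\beta)$ is $\|\cdot\|_{4,\beta}$.

For $\varphi:\mathcal C_\theta\to\mathbb R$ and $a\in(0,1]$, set
$$[\varphi]_a:=\sup_{\xi,\xi'}\frac{|\varphi(\xi)-\varphi(\xi')|}{2+a|\xi|_\theta+a|\xi'|_\theta},\qquad \mathrm{Lip}_V(\varphi):=\sup_{\xi\ne\xi'}\frac{|\varphi(\xi)-\varphi(\xi')|}{(V(\xi)+V(\xi'))\,|\xi-\xi'|_\theta},$$
and $[\varphi]:=[\varphi]_1$, $\|\varphi\|_*:=[\varphi]+\mathrm{Lip}_V(\varphi)$. Then $[\varphi]\le[\varphi]_a\le[\varphi]/a$. Moreover, as in [9], if $[\varphi]<\infty$, then
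$$|\varphi(\xi)-c|\le[\varphi]_a\,(1+a|\xi|_\theta)\quad\text{for all }\xi,\qquad\text{with } c:=\sup_\chi\big\{\varphi(\chi)-[\varphi]_a(1+a|\chi|_\theta)\big\}. \tag{2.1}$$

We write $u(t)$ for $u(t,\cdot)$. Unless otherwise stated, constants $C$ depend only on $d$, $\theta$, the constants in the assumptions, and the parameters fixed in the statement being proved.

### 2.2 State equation with infinite delay

For $(\tau,\xi)\in\mathbb R\times\mathcal C_\theta$, the state $X=X^{\tau,\xi}$ and its path $\mathcal X_t(s):=X_{t+s}$, $s\le0$, are defined by
$$dX_t=b(t,\mathcal X_t)\,dt+\sigma(t,\mathcal X_t)\,dW_t,\quad t\ge\tau,\qquad\mathcal X_\tau=\xi. \tag{2.2}$$
Let $\mathbf x^{\tau,\xi}_t$ be the path of the solution of the same equation with $\sigma=0$.

**Assumption 1.** The maps $b:\mathbb R\times\mathcal C_\theta\to\mathbb R^d$ and $\sigma:\mathbb R\times\mathcal C_\theta\to\mathbb R^{d\times d}$ are Borel, and there are $L_0,N_0,K_0>0$ such that:

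- **(A1.i)** *Lipschitz continuity:* $b(t,\cdot)$ and $\sigma(t,\cdot)$ are $L_0$-Lipschitz, and $|b(t,\mathbf 0)|\le L_0$, for all $t$.
- **(A1.ii)** *Non-degeneracy:* $\sigma$ is invertible, with $|\sigma|\le L_0$ and $|\sigma^{-1}|\le L_0$.
- **(A1.iii)** *Stability at infinity:* $|\mathbf x^{\tau,\xi}_{\tau+N_0}|_\theta\le\frac12|\xi|_\theta+K_0$ for all $(\tau,\xi)$.

By (A1.i), equation (2.2) has a unique strong solution, and $\mathcal X$ is a continuous Markov process in $\mathcal C_\theta$. We denote its transition operators by $P_{s,t}$.

**Remark 2.1.** (i) In [14], $\sigma$ is the identity and
$$2(\xi_0-\xi_0')\cdot\big(b(t,\xi)-b(t,\xi')\big)\le-\eta_1|\xi_0-\xi'_0|^2+\eta_2\int_{-\infty}^0e^{2\theta_0s}|\xi_s-\xi'_s|^2ds,$$
where $\theta_0>\theta$, and the proofs there use $\eta_1>2\theta+\frac{\eta_2}{2(\theta_0-\theta)}$. The pathwise argument of [14, Proposition 4.2] then gives $|\mathbf x^{\tau,\xi}_t-\mathbf x^{\tau,\mathbf 0}_t|_\theta\le Ce^{-\theta(t-\tau)}|\xi|_\theta$. This implies (A1.iii).

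(ii) By Gronwall's lemma, (A1.iii) is preserved when any bounded Lipschitz functional is added to $b$. Dissipativity is not.

(iii) The drift $b(t,\xi)=-\eta\,\xi_{-1}$ is not dissipative. It satisfies (A1.iii) for $0<\eta<\pi/2$, since the delay equation $\dot x_t=-\eta x_{t-1}$ is then exponentially stable [11].

## 3 Main results

### 3.1 Path-dependent ergodic backward SDE

**Assumption 2.** The map $H:\mathbb R\times\mathcal C_\theta\times\mathbb R^d\to\mathbb R$ is Borel, $|H(t,\mathbf 0,0)|\le L_0$, and
$$|H(t,\xi,z)-H(t,\xi,z')|\le L|z-z'|,\qquad|H(t,\xi,z)-H(t,\xi',z)|\le L_0(1+|z|)\,|\xi-\xi'|_\theta .$$

**Definition 3.1.** A *Markov solution* of (1.1) consists of a uniformly continuous $\Lambda:\mathbb R\to\mathbb R$ and a Borel $v:\mathbb R\times\mathcal C_\theta\to\mathbb R$, with $|v(t,\xi)|\le CV(\xi)$ for some $C$, having the following property. For each $(\tau,\xi)$, there is $(Y^{\tau,\xi},Z^{\tau,\xi})\in\mathbb S^2\times\mathbb H^2$ solving (1.1) along $\mathcal X^{\tau,\xi}$ for all $\tau\le t\le T$, with $Y^{\tau,\xi}_t=v(t,\mathcal X^{\tau,\xi}_t)$ a.s. for each $t$.

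The solution is *regular* if there is $\theta'\in(0,\theta)$ such that, for all $R>0$,
$$\lim_{T\to\infty}\sup\big\{|v(T,\chi)-v(T,\chi')|:\ |\chi|_\theta,|\chi'|_\theta\le R,\ |\chi-\chi'|_\theta\le e^{-\theta'T}\big\}=0. \tag{3.1}$$

**Theorem 3.2 (Well-posedness).** *Let Assumptions 1 and 2 hold.*

*(i) There is a regular Markov solution $(v,\Lambda)$ with $v$ continuous, $v(\cdot,\mathbf 0)=0$, $\Lambda(0)=0$ and $\sup_t\|v(t)\|_*<\infty$. There is also a Borel map $\zeta$ with $|\zeta(t,\xi)|\le CV(\xi)$ such that $Z^{\tau,\xi}_t=\zeta(t,\mathcal X^{\tau,\xi}_t)$, $d\mathbb P\otimes dt$-a.e., for all $(\tau,\xi)$.*

*(ii) If $(\bar v,\bar\Lambda)$ is any regular Markov solution, then $(\bar v-\bar\Lambda)-(v-\Lambda)$ is constant on $\mathbb R\times\mathcal C_\theta$, and $\bar Z^{\tau,\xi}=Z^{\tau,\xi}$ for all $(\tau,\xi)$.*

*(iii) If $(\bar Y,\bar Z,\bar\Lambda)$, Markov or not, solves (1.1) along some $\mathcal X^{0,\xi}$, with $\bar Z\in\mathbb H^2$ and $|\bar Y_t|\le CV(\mathcal X^{0,\xi}_t)$, then $\sup_{t\ge0}|\bar\Lambda(t)-\Lambda(t)|<\infty$.*

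Mollifying $\Lambda$ changes it by a bounded function, which can be absorbed in $v$. Thus $\Lambda$ may also be taken smooth with bounded derivatives, at the price of the normalization $v(\cdot,\mathbf 0)=0$. By Remark 2.1, parts (i) and (iii) therefore contain [14, Theorem 3.3].

**Remark 3.3.** Condition (3.1) holds if the maps $v(T)$ are uniformly equicontinuous on bounded sets. It also holds if their Lipschitz constants on bounded sets are $O(e^{\theta''T})$ for some $\theta''<\theta$.

Uniqueness fails for $\theta''=\theta$. Take $H=0$, and let $\ell(\xi)$ be the first coordinate of $\lim_{s\to-\infty}e^{\theta s}\xi_s$, a functional used in [14, Remark 7.10] to rule out mixing. Then $e^{\theta t}\ell(\mathcal X_t)$ is constant in $t$. Hence both $v=0$ and $\bar v(t,\xi):=\tanh(e^{\theta t}\ell(\xi))$ are bounded Markov solutions with $\Lambda=0$, and $\bar v(t)$ is $e^{\theta t}$-Lipschitz.

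### 3.2 Convergence of the finite-horizon problems

Given $T$ and $\varphi$ with $\|\varphi\|_*<\infty$, let $u^{T,\varphi}(\tau,\xi):=Y_\tau$, where $(Y,Z)$ solves
$$dY_t=-H(t,\mathcal X^{\tau,\xi}_t,Z_t)\,dt+Z_t\cdot dW_t,\qquad\tau\le t\le T, \tag{3.2}$$
with $Y_T=\varphi(\mathcal X^{\tau,\xi}_T)$. For $T\ge0$ and $t\le T$, the error is
$$\mathrm{Err}^{T,\varphi}(t,\xi):=\big|u^{T,\varphi}(t,\xi)-u^{T,\varphi}(0,\mathbf 0)-v(t,\xi)+\Lambda(t)\big| .$$

**Theorem 3.4 (Rate of convergence).** *Let Assumptions 1 and 2 hold, and let $M>0$. The following estimates hold for all $T\ge0$, $t\le T$, $\xi\in\mathcal C_\theta$ and $\|\varphi\|_*\le M$.*

*(i) For each $0<\kappa<2\theta/L^2$, there is $C$ such that*
$$\mathrm{Err}^{T,\varphi}(t,\xi)\le CV(\xi)\,(1+T-t^+)^{-\kappa}.$$

*(ii) Suppose that $H$ is differentiable in $z$ and that, for some $\nu\in(0,1]$,*
$$|\nabla_zH(t,\xi,z)-\nabla_zH(t,\xi',z')|\le L_0\big(|\xi-\xi'|_\theta+|z-z'|\big)^\nu. \tag{3.3}$$
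*Then there are $C,\mu>0$ such that $\mathrm{Err}^{T,\varphi}(t,\xi)\le CV(\xi)\,e^{-\mu(T-t^+)}$.*

**Theorem 3.5 (Optimality of the exponent).** *Let $\theta,L>0$ and $\kappa>2\theta/L^2$. Take $d=1$, $\sigma=1$ and $b(t,\xi)=-2\theta\xi_0$. There is a bounded continuous cost $f$, Lipschitz in $\xi$ uniformly in $(t,\alpha)$, with the following property. For $H:=\inf_{|\alpha|\le L}\{f+\alpha z\}$, there are $\xi\in\mathcal C_\theta$ and $c>0$ such that*
$$\mathrm{Err}^{T,0}(0,\xi)\ge c\,(1+T)^{-\kappa}\qquad\text{for all }T\ge0.$$

These coefficients satisfy all the standing assumptions of [14]. We do not settle the critical case $\kappa=2\theta/L^2$. The cost in Theorem 3.5 depends on time, and we do not know whether the exponent can be improved for autonomous coefficients.

### 3.3 Path-dependent ergodic optimal control

Let $\mathbb A$ be a compact subset of $\{|\alpha|\le L\}$. Let $f(t,\xi,\alpha)$ be Borel, continuous in $\alpha$, $L_0$-Lipschitz in $\xi$, and such that $|f(t,\mathbf 0,\alpha)|\le L_0$. Then $H:=\min_{\alpha\in\mathbb A}\{f+\alpha\cdot z\}$ satisfies Assumption 2. For a progressively measurable $\mathbb A$-valued control $\alpha$, set $J_T(\xi,\alpha):=\mathbb E^\alpha\int_0^Tf(t,\mathcal X^{0,\xi}_t,\alpha_t)\,dt$.

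**Corollary 3.6 (Verification).** *Under Assumption 1, there is a Borel feedback $\hat\alpha(t,\mathcal X_t)$, independent of $T$ and $\xi$, such that for all $T\ge0$, $\xi$ and $\alpha$,*
$$J_T(\xi,\hat\alpha)-CV(\xi)\le\Lambda(T)\le J_T(\xi,\alpha)+CV(\xi).$$
*In particular, $\hat\alpha$ minimizes both $\liminf J_T/T$ and $\limsup J_T/T$. The optimal values are $\liminf\Lambda(T)/T$ and $\limsup\Lambda(T)/T$.*

*Proof.* By (1.1) and Lemma A.1 (i),
$$J_T(\xi,\alpha)-\Lambda(T)=Y_0-\mathbb E^\alpha Y_T+\mathbb E^\alpha\int_0^T\big(f(t,\mathcal X_t,\alpha_t)+\alpha_t\cdot Z_t-H(t,\mathcal X_t,Z_t)\big)\,dt .$$
By Lemma 4.1 below, $|Y_0-\mathbb E^\alpha Y_T|\le CV(\xi)$. The integrand is nonnegative. It vanishes when $\hat\alpha(t,\chi)$ is a Borel selection of the minimizers defining $H(t,\chi,\zeta(t,\chi))$. ∎

## 4 Estimates on the forward flow

Assumption 1 is in force throughout this section.

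**Lemma 4.1 (Moments).** *There are $C,\gamma>0$ such that, for all $t\ge\tau$, $\xi\in\mathcal C_\theta$ and $\beta\in\mathcal P$,*
$$\Big\|\sup_{t\le s\le t+1}|\mathcal X^{\tau,\xi}_s|_\theta\Big\|_{4,\beta}\le C\big(1+e^{-\gamma(t-\tau)}|\xi|_\theta\big).$$

*Proof.* Let $r\ge\tau$ and $I:=[r,r+N_0+1]$. By Gronwall's lemma,
$$\sup_{s\in I}\big|\mathcal X_s-\mathbf x^{r,\mathcal X_r}_s\big|_\theta\le e^{L_0(N_0+1)}\sup_{s\in I}\Big|\int_r^s\sigma(u,\mathcal X_u)\,(dW^\beta_u+\beta_u\,du)\Big| .$$
The right-hand side is bounded in $L^4(\mathbb P^\beta)$ by a constant, since $\sigma$ and $\beta$ are bounded. Then (A1.iii) gives $\||\mathcal X_{r+N_0}|_\theta\|_{4,\beta}\le\frac12\||\mathcal X_r|_\theta\|_{4,\beta}+C$. Iterate this along $r=\tau+kN_0$. The intermediate times are covered by the display and the bound $\sup_{s\in I}|\mathbf x^{r,\chi}_s|_\theta\le CV(\chi)$. ∎

For $\varepsilon\in(0,1]$, let $\xi^\varepsilon_s:=\xi_{(s+\varepsilon)\wedge0}$. Then $|\xi^\varepsilon|_\theta\le|\xi|_\theta$, and $\xi^\varepsilon\to\xi$ in $\mathcal C_\theta$ as $\varepsilon\downarrow0$. Since $|\mathcal X^{t,\xi}_{t+\varepsilon}-\xi^\varepsilon|_\theta\le\sup_{t\le s\le t+\varepsilon}|X_s-\xi_0|$, we also have
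$$\big\||\mathcal X^{t,\xi}_{t+\varepsilon}-\xi^\varepsilon|_\theta\big\|_{4,\beta}\le C\big(\sqrt\varepsilon+\varepsilon V(\xi)\big). \tag{4.1}$$

We next introduce the coupling of [1, 10]. Given $(\tau,\xi,\xi')$ and $\lambda\ge\theta$, let $X:=X^{\tau,\xi}$, and let $X'$ solve
$$dX'_t=b(t,\mathcal X'_t)\,dt+\sigma(t,\mathcal X'_t)\,(dW_t+h_t\,dt),\qquad h_t:=\lambda\,\sigma^{-1}(t,\mathcal X'_t)(X_t-X'_t),\qquad\mathcal X'_\tau=\xi'.$$
The added drift equals $\lambda(X-X')$, so this is a Lipschitz system. Set $\mathcal D:=\mathcal X-\mathcal X'$ and $W':=W+\int h\,ds$. The next lemma is a version of the estimate in [1, Section 3], uniform over $\beta$.

**Lemma 4.2 (Coupling).** *For each $\theta_1\in(0,\theta)$, one can choose $\lambda$ such that, for all $t\ge\tau$ and $\beta\in\mathcal P$,*
$$\Big\|\sup_{t\le s\le t+1}|\mathcal D_s|_\theta\Big\|_{4,\beta}\le Ce^{-\theta_1(t-\tau)}|\xi-\xi'|_\theta. \tag{4.2}$$
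*Moreover, for each $T$ there is a probability $\mathbb Q\sim\mathbb P$ under which $W'$ is a Brownian motion on $[\tau,T]$, and $\mathbb E\log\frac{d\mathbb P}{d\mathbb Q}\le C|\xi-\xi'|^2_\theta$.*

*Proof.* Fix $r\ge\tau$ and set $D:=X-X'$. Let $G:=\sup_{r\le s\le r+1}e^{\theta(s-r)}|\mathcal D_s|_\theta$, which belongs to $L^4(\mathbb P^\beta)$. We have $dD=-\lambda D\,ds+d\Gamma$, where
$$d\Gamma_s=\big(b(s,\mathcal X_s)-b(s,\mathcal X'_s)\big)ds+\big(\sigma(s,\mathcal X_s)-\sigma(s,\mathcal X'_s)\big)(dW_s^\beta+\beta_s\,ds).$$
The Burkholder–Davis–Gundy inequality gives $\|\Gamma_s-\Gamma_u\|_{4,\beta}\le C|s-u|^{1/2}\|G\|_{4,\beta}$ on $[r,r+1]$. By Kolmogorov's criterion, the $\frac18$-Hölder seminorm $\Xi$ of $\Gamma$ on this interval satisfies $\|\Xi\|_{4,\beta}\le C\|G\|_{4,\beta}$, with $C$ independent of $\lambda$.

Integration by parts yields
$$D_s=e^{-\lambda(s-r)}D_r+e^{-\lambda(s-r)}(\Gamma_s-\Gamma_r)+\lambda\int_r^se^{-\lambda(s-u)}(\Gamma_s-\Gamma_u)\,du .$$
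The last two terms are bounded by $C\lambda^{-1/8}\Xi$. Since $\lambda\ge\theta$,
$$G=|\mathcal D_r|_\theta\vee\sup_{r\le s\le r+1}e^{\theta(s-r)}|D_s|\le|\mathcal D_r|_\theta+C\lambda^{-1/8}\Xi .$$
For large $\lambda$ we get $\|G\|_{4,\beta}\le e^{\theta-\theta_1}\||\mathcal D_r|_\theta\|_{4,\beta}$. Hence $\||\mathcal D_{r+1}|_\theta\|_{4,\beta}\le e^{-\theta_1}\||\mathcal D_r|_\theta\|_{4,\beta}$, and (4.2) follows by iteration.

By Gronwall's lemma and the boundedness of $\sigma$, the variable $\sup_{[\tau,T]}|h|$ has Gaussian tails. Novikov's condition therefore holds on short subintervals, and $d\mathbb Q:=\exp\big(-\int h\cdot dW-\frac12\int|h|^2ds\big)\,d\mathbb P$ is a probability. Finally, $\mathbb E\log\frac{d\mathbb P}{d\mathbb Q}=\frac12\mathbb E\int_\tau^T|h_s|^2ds$, which is bounded using (4.2). ∎

The following estimate is the key step. The drifts in it may depend on the starting path in an arbitrary way.

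**Proposition 4.3 (Approximate contraction).** *Fix $\theta_1\in(0,\theta)$ and $q>0$. There are $N_1,R_1,K\ge1$ and $c_0\in(0,1)$ with the following property. For $N\ge N_1$, set*
$$\delta:=c_0\,e^{-(1+q)L^2N/2},\qquad a:=\frac{\delta}{4K},$$
$$\omega_N(\psi):=\sup\big\{|\psi(\chi)-\psi(\chi')|:\ |\chi|_\theta,|\chi'|_\theta\le R_1,\ |\chi-\chi'|_\theta\le R_1e^{-\theta_1N}\big\}.$$
*Let $\tau\in\mathbb R$, let $\psi$ be Borel with $[\psi]<\infty$, and let $\varphi(\xi):=\mathbb E^{\beta^\xi}\psi(\mathcal X^{\tau,\xi}_{\tau+N})$ for some family $(\beta^\xi)_\xi$ in $\mathcal P$. Then*
$$[\varphi]_a\le\Big(1-\frac\delta8\Big)[\psi]_a+\delta\,\omega_N(\psi). \tag{4.3}$$

*Proof.* Set $\rho:=[\psi]_a$ and $\omega:=\omega_N(\psi)$. By (2.1), we may assume that $|\psi|\le\rho(1+a|\cdot|_\theta)$. Fix $\xi,\xi'$ and let $r:=|\xi|_\theta+|\xi'|_\theta$. By symmetry, it suffices to bound $\varphi(\xi)-\varphi(\xi')$ from above. All paths below are taken at time $\tau+N$.

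*Step 1: large paths.* By Lemma 4.1, we can choose $N_1,K$ such that $\mathbb E^\beta|\mathcal X^{\tau,\chi}|_\theta\le\frac12|\chi|_\theta+K$ for all $N\ge N_1$, $\chi$ and $\beta$. Thus
$$\varphi(\xi)-\varphi(\xi')\le\rho\Big(2+\frac{ar}2+2aK\Big). \tag{4.4}$$
If $r\ge8K$, the bracket is at most $2+ar-ar/4$, and
$$\frac{ar/4}{2+ar}\ge\frac{\delta/2}{2+2\delta}\ge\frac\delta8 .$$
This gives the required bound. From now on, $r\le8K$.

*Step 2: an alternative.* Use the coupling started from $(\tau,\xi,\xi')$. By Lemmas 4.1 and 4.2 and Markov's inequality, there is $R_1$, independent of $N$, such that
$$\mathbb P\big(|\mathcal X|_\theta\vee|\mathcal X'|_\theta\le R_1,\ |\mathcal D|_\theta\le R_1e^{-\theta_1N}\big)\ge\tfrac12 .$$
On this event, $\psi(\mathcal X)\le\omega$ or $\psi(\mathcal X')\ge0$. So one of these two inequalities holds with $\mathbb P$-probability at least $\frac14$.

In the second case, apply the entropy inequality $\mathbb P(F)\log\frac1{\mathbb Q(F)}\le\mathbb E\log\frac{d\mathbb P}{d\mathbb Q}+\log2$. It bounds $\mathbb Q(\psi(\mathcal X')\ge0)$ below by a positive constant. The law of $\mathcal X'$ under $\mathbb Q$ is that of $\mathcal X^{\tau,\xi'}$ under $\mathbb P$. Hence there is $p\in(0,\frac14]$, independent of $N,\tau,\psi,\xi,\xi'$, such that one of the events
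$$E:=\{\psi(\mathcal X^{\tau,\xi})\le\omega\},\qquad E':=\{\psi(\mathcal X^{\tau,\xi'})\ge0\}$$
has $\mathbb P$-probability at least $p$.

*Step 3: the cost of a drift.* For $\beta\in\mathcal P$, the density $\mathcal E:=d\mathbb P^\beta/d\mathbb P$ on $[\tau,\tau+N]$ satisfies $\mathbb E\,\mathcal E^{-q}\le e^{q(1+q)L^2N/2}$. Hölder's inequality gives $\mathbb P(F)^{1+q}\le\mathbb P^\beta(F)^q\,\mathbb E\,\mathcal E^{-q}$. With $c_0:=p^{(1+q)/q}$, we conclude that $\mathbb P^{\beta^\xi}(E)\ge\delta$ or $\mathbb P^{\beta^{\xi'}}(E')\ge\delta$.

The two functions $\rho(1+a|\cdot|_\theta)\mp\psi$ are nonnegative. The first is at least $\rho-\omega$ on $\{\psi\le\omega\}$, and the second is at least $\rho$ on $\{\psi\ge0\}$. In either case, (4.4) improves by at least $\delta(\rho-\omega)$. Since $2aK=\delta/2$,
$$\varphi(\xi)-\varphi(\xi')\le\rho\Big(2+\frac{ar}2-\frac\delta2\Big)+\delta\omega\le\Big(1-\frac\delta4\Big)\rho\,(2+ar)+\delta\omega .\qquad∎$$

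Note that, with $C$ independent of $N$,
$$\omega_N(\psi)\le Ce^{-\theta_1N}\,\mathrm{Lip}_V(\psi). \tag{4.5}$$

## 5 Well-posedness of the ergodic backward SDE

We now work under Assumptions 1 and 2.

### 5.1 Finite-horizon backward SDE

A Borel map $u:(-\infty,T]\times\mathcal C_\theta\to\mathbb R$ is called a *field* if:

- $|u|/V$ is bounded on bounded time intervals;
- for each $(\tau,\xi)$ with $\tau\le T$, equation (3.2) has a solution in $\mathbb S^2\times\mathbb H^2$ with $Y_t=u(t,\mathcal X_t^{\tau,\xi})$ a.s. for each $t$.

By the standard theory of Lipschitz backward SDEs and the Markov property of $\mathcal X$, the map $u^{T,\varphi}$ is a field; see [17, Chapters 4–5] and [14, Proposition 5.1]. So is $v-\Lambda$, for any Markov solution and any $T$.

For any processes $Z,\tilde Z$, we can write $H(s,\mathcal X_s,Z_s)-H(s,\mathcal X_s,\tilde Z_s)=\beta_s\cdot(Z_s-\tilde Z_s)$ with $\beta\in\mathcal P$. Let $u,\tilde u$ be fields, $w:=u-\tilde u$, and $t\le s\le T$. By Lemma A.1 (i), there are $\beta,\tilde\beta\in\mathcal P$, depending on $(t,\xi)$, such that
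$$u(t,\xi)=\mathbb E^\beta\Big[u(s,\mathcal X^{t,\xi}_s)+\int_t^sH(r,\mathcal X^{t,\xi}_r,0)\,dr\Big],\qquad w(t,\xi)=\mathbb E^{\tilde\beta}\big[w(s,\mathcal X^{t,\xi}_s)\big]. \tag{5.1}$$
Since $|H(r,\chi,0)|\le L_0V(\chi)$, Lemma 4.1 gives
$$|u(t,\mathbf 0)-u(s,\mathbf 0)|\le C\big([u(s)]+s-t\big),\qquad|w(t,\mathbf 0)-w(s,\mathbf 0)|\le C\,[w(s)]. \tag{5.2}$$

We first show that oscillation controls regularity.

**Proposition 5.1.** *Fix $\theta_1\in(0,\theta)$. Let $u$ be a field, $t\le T$, and $\Theta:=1+\sup_{t\le s\le T}[u(s)]$. If $|\xi-\xi'|_\theta\le1$, the coupling started from $(t,\xi,\xi')$ satisfies, for some $\beta\in\mathcal P$,*
$$|u(t,\xi)-u(t,\xi')|\le\mathbb E^\beta\big|u(T,\mathcal X_T)-u(T,\mathcal X'_T)\big|+C\,\Theta\,V(\xi)\,|\xi-\xi'|_\theta. \tag{5.3}$$
*In particular, $\mathrm{Lip}_V(u(t))\le C\big(\Theta+\mathrm{Lip}_V(u(T))\big)$.*

*Proof.* Let $(Y,Z)$ be the solution associated with $u$ along $\mathcal X$. Under $\mathbb Q$, the process $X'$ is the strong solution of (2.2) driven by $W'$. Since $\mathbb Q\sim\mathbb P$, there are adapted processes $(Y',Z')$ with $\int_t^T|Z'_s|^2ds<\infty$ a.s. and
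$$Y'_s=u(s,\mathcal X'_s),\qquad dY'_s=-H(s,\mathcal X'_s,Z'_s)\,ds+Z'_s\cdot(dW_s+h_s\,ds). \tag{5.4}$$
Choose $\beta\in\mathcal P$ with $H(s,\mathcal X_s,Z_s)-H(s,\mathcal X_s,Z_s')=\beta_s\cdot(Z_s-Z_s')$. For integers $0\le k\le T-t$, set $I_k:=[t+k,(t+k+1)\wedge T]$.

By (5.2), $|Y'_s-u(t+k,\mathbf 0)|\le C\Theta V(\mathcal X'_s)$ on $I_k$. The drift of $Y'$ under $\mathbb P^\beta$ is bounded by $(2L+|h|)|Z'|+L_0V(\mathcal X')$. Moreover, $|h|\le C|\mathcal D|_\theta$ and $V(\mathcal X')\le V(\mathcal X)+|\mathcal D|_\theta$. Lemmas A.1 (ii), 4.1 and 4.2 then give
$$\mathbb E^\beta\int_{I_k}|Z'_s|^2ds\le C\Theta^2V(\xi)^2. \tag{5.5}$$

Next, $d(Y-Y')=g_s\,ds+(Z-Z')\cdot dW^\beta$, where
$$g_s:=H(s,\mathcal X'_s,Z'_s)-H(s,\mathcal X_s,Z'_s)-Z'_s\cdot h_s,\qquad|g_s|\le C(1+|Z'_s|)\,|\mathcal D_s|_\theta .$$
The stochastic integral is a $\mathbb P^\beta$-martingale by Lemma A.1 (i) and (5.5). By the Cauchy–Schwarz inequality, (4.2) and (5.5),
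$$\mathbb E^\beta\int_{I_k}|g_s|\,ds\le C\Theta V(\xi)\,e^{-\theta_1k}|\xi-\xi'|_\theta .$$
Summing over $k$ proves (5.3).

The expectation in (5.3) is at most $C\,\mathrm{Lip}_V(u(T))\,V(\xi)|\xi-\xi'|_\theta$. For $|\xi-\xi'|_\theta>1$, the ratio defining $\mathrm{Lip}_V(u(t))$ is at most $[u(t)]$. This proves the last claim. ∎

Representations such as the next one are classical for Markov processes, see [4]. We give a direct proof, which needs no compactness.

**Lemma 5.2.** *Let $u$ be a field with $\sup_t\|u(t)\|_*\le M$. There is a Borel map $\zeta$ with $|\zeta(t,\xi)|\le CMV(\xi)$ such that $Z^{\tau,\xi}_t=\zeta(t,\mathcal X^{\tau,\xi}_t)$, $d\mathbb P\otimes dt$-a.e., for all $(\tau,\xi)$.*

*Proof.* For $t<T$, let $\Delta_nW:=W_{t+1/n}-W_t$. Define, coordinate by coordinate,
$$\zeta:=\limsup_{n\to\infty}\zeta_n,\qquad\zeta_n(t,\xi):=n\,\mathbb E\big[u(t+\tfrac1n,\mathcal X^{t,\xi}_{t+1/n})\,\Delta_nW\big].$$
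We may subtract the constant $u(t+\frac1n,\xi^{1/n})$ inside the expectation. Then (4.1) gives $|\zeta_n|\le CMV(\xi)(1+n^{-1/2}V(\xi))$, whence the bound on $\zeta$.

By the Markov property and (3.2),
$$\zeta_n(t,\mathcal X_t)=\mathbb E\Big[n\int_t^{t+1/n}Z_s\,ds-\Delta_nW\;n\int_t^{t+1/n}H(s,\mathcal X_s,Z_s)\,ds\,\Big|\,\mathcal F_t\Big].$$
By the Hardy–Littlewood maximal inequality, for a.e. $t$ both time averages are dominated, uniformly in $n$, by a variable in $L^2(\mathbb P)$. For a.e. $t$, the first term therefore converges a.s. to $Z_t$, by Lebesgue's differentiation theorem and conditional dominated convergence. The second term tends to $0$ by the conditional Cauchy–Schwarz inequality. ∎

**Proposition 5.3 (Bounds uniform in the horizon).** *For each $M$, there is $C$ such that $\|u^{T,\varphi}(t)\|_*\le C$ whenever $t\le T$ and $\|\varphi\|_*\le M$.*

*Proof.* Write $u:=u^{T,\varphi}$, and use Proposition 4.3 with $\theta_1=\theta/2$ and $q=1$. Fix $\tau<T$ and set $S:=\sup_{\tau\le t\le T}[u(t)]_a<\infty$. Since $[\cdot]\le[\cdot]_a$, Proposition 5.1 and (4.5) give
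$$\omega_N(u(t))\le C_1e^{-\theta_1N}(1+M+S),\qquad\tau\le t\le T,$$
where $C_1$ does not depend on $N$. Fix $N\ge N_1$ with $C_1e^{-\theta_1N}\le\frac1{16}$. This also fixes $\delta$ and $a$.

For $\tau\le t\le T-N$, apply (5.1) with $s=t+N$. The integral term is bounded by $CNV(\xi)$, so (4.3) yields
$$[u(t)]_a\le\Big(1-\frac\delta8\Big)S+\frac\delta{16}(1+M+S)+\frac{CN}a .$$
For $T-N<t\le T$, (5.1) with $s=T$ gives $[u(t)]_a\le C(M+N)/a$. Hence $S\le(1-\frac\delta{16})S+C$, with $C$ independent of $\tau$ and $T$. This bounds $S$, and Proposition 5.1 then bounds $\mathrm{Lip}_V(u(t))$. ∎

**Proposition 5.4 (Loss of the terminal condition).** *Let $0<\kappa<2\theta/L^2$ and $M>0$. If $u,\tilde u$ are fields with $\|u(t)\|_*+\|\tilde u(t)\|_*\le M$ for all $t\le T$, then*
$$[u(t)-\tilde u(t)]\le C(1+T-t)^{-\kappa},\qquad t\le T.$$

*Proof.* Choose $\theta_1<\theta$ and $q>0$ such that $\frac{2\theta_1}{(1+2q)L^2}\ge\kappa$. Let $w:=u-\tilde u$ and $N\ge N_1$. By (5.1), (4.3) and (4.5),
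$$[w(s)]_a\le\Big(1-\frac\delta8\Big)[w(s+N)]_a+C\delta e^{-\theta_1N},\qquad s\le T-N.$$
Set $\ell:=T-t$ and iterate $\lfloor\ell/N\rfloor$ times. Since $[w(s)]_a\le M/a$, we obtain
$$[w(t)]\le\frac C\delta\exp\Big(-\frac\delta8\Big\lfloor\frac\ell N\Big\rfloor\Big)+Ce^{-\theta_1N}.$$
For large $\ell$, take $N:=\frac{2\log\ell}{(1+2q)L^2}$. The second term is then at most $C\ell^{-\kappa}$. Moreover, $\delta=c_0\ell^{-(1+q)/(1+2q)}$, so $\delta\ell/N$ is of order $\ell^{q/(1+2q)}/\log\ell$. The first term thus decays faster than any power of $\ell$. For bounded $\ell$, the claim follows from $[w(t)]\le M$. ∎

### 5.2 Proofs of existence and uniqueness

*Proof of Theorems 3.2 and 3.4 (i).* For the difference $w$ of two fields, with $T\ge0$ and $t\le T$, (5.2) implies
$$|w(t,\xi)-w(0,\mathbf 0)|\le2[w(t)]\,V(\xi)+C[w(t^+)]. \tag{5.6}$$

*Step 1: existence and rate.* Apply (5.6) and Propositions 5.3 and 5.4 to $w=u^{T',0}-u^{T,0}$, where $T'\ge T$. This shows that $u^{T,0}-u^{T,0}(0,\mathbf 0)$ converges as $T\to\infty$ to a map $U$. After division by $V$, the convergence is uniform on every set $\{t\le T_0\}\times\mathcal C_\theta$. In particular, $U(0,\mathbf 0)=0$ and $\sup_t\|U(t)\|_*<\infty$.

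Solutions of (3.2) depend continuously on their terminal value in $L^2$. Therefore $U$ is a field on every $(-\infty,T]$. By (5.1) and (4.1), for $\varepsilon\le1$,
$$|U(t,\xi)-U(t+\varepsilon,\xi)|\le CV(\xi)\big(\sqrt\varepsilon\,V(\xi)+|\xi^\varepsilon-\xi|_\theta\big).$$
So $U$ is jointly continuous, and $\Lambda:=-U(\cdot,\mathbf 0)$ is uniformly continuous. With $v:=U+\Lambda$, we obtain the regular Markov solution of Theorem 3.2 (i). The formula in the proof of Lemma 5.2 does not involve $T$, and it provides $\zeta$.

Theorem 3.4 (i) follows from (5.6) and Propositions 5.3 and 5.4, applied to $w=u^{T,\varphi}-U$.

*Step 2: uniqueness.* Let $(\bar v,\bar\Lambda)$ be a regular Markov solution. In this step, constants may depend on it. The field $\bar U:=\bar v-\bar\Lambda$ satisfies $\sup_t[\bar U(t)]<\infty$. Take $\theta_1\in(\theta',\theta)$, and apply (5.3) to $\bar U$ with $(t,\xi,\xi')$ fixed.

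By Lemmas 4.1 and 4.2, the complement of the event
$$\big\{|\mathcal X_T|_\theta\vee|\mathcal X'_T|_\theta\le R,\ |\mathcal D_T|_\theta\le e^{-\theta'T}\big\}$$
has $\mathbb P^\beta$-probability at most $CV(\xi)/R+Ce^{\theta'T-\theta_1(T-t)}$. On the event, use (3.1). On its complement, use the linear growth of $\bar v$ and the Cauchy–Schwarz inequality. Letting $T\to\infty$ and then $R\to\infty$, we see that the expectation in (5.3) tends to $0$. Hence $\sup_t\|\bar U(t)\|_*<\infty$.

Proposition 5.4 now applies to $U$ and $\bar U$ for every $T$. It gives $[U(t)-\bar U(t)]=0$ for all $t$. By (5.6), $U-\bar U$ is constant. The martingale parts of $U(t,\mathcal X_t)$ and $\bar U(t,\mathcal X_t)$ then coincide, so $Z=\bar Z$.

*Step 3: non-Markov solutions.* We argue as in [14]. For some $\beta\in\mathcal P$,
$$(\Lambda-\bar\Lambda)(T)-(\Lambda-\bar\Lambda)(0)=\mathbb E^\beta[Y_T-\bar Y_T]-(Y_0-\bar Y_0).$$
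The right-hand side is bounded in $T$ by Lemma 4.1. ∎

## 6 Optimality of the exponent

In the example below, the controller pays a small penalty for not following the trend of the noise over a window of logarithmic length. With positive probability, the initial trend then lasts forever.

*Proof of Theorem 3.5.* Choose $A$ with $2/L^2<A<\kappa/\theta$. We will fix a large $t_0\ge e\vee2A$ first, and then a small $c_1>0$. Set
$$N(t):=A\log(t_0+t^+),\qquad\varepsilon(t):=e^{-\theta N(t)}=(t_0+t^+)^{-\theta A},\qquad g(t):=c_1(t_0+t^+)^{-1-\kappa}.$$
Note that $0\le N'\le\frac12$. Let $m$ be smooth and odd, with $0\le m'\le2$ and $m=1$ on $[1,\infty)$. Define
$$S(t,\xi):=\xi_0-\xi_{-N(t)}+2\theta\int_{-N(t)}^0\xi_s\,ds,$$
$$f(t,\xi,\alpha):=g(t)\,m(S(t,\xi))+\varepsilon(t)\,\big|\alpha-L\,m(S(t,\xi))\big|,\qquad|\alpha|\le L.$$
The map $S(t,\cdot)$ is $4/\varepsilon(t)$-Lipschitz, and $g/\varepsilon$ is bounded. Hence $f$ is bounded and Lipschitz in $\xi$, uniformly in $(t,\alpha)$, and Assumptions 1 and 2 hold. When $|z|\le\varepsilon(t)$, the infimum defining $H$ is attained at $\alpha=Lm(S)$, so
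$$H(t,\xi,z)=\big(g(t)+Lz\big)\,m(S(t,\xi))\qquad\text{for }|z|\le\varepsilon(t). \tag{6.1}$$

Start the state at time $0$, and set $\widetilde W_s:=X_s-X_0+2\theta\int_0^sX_r\,dr$ for $s\in\mathbb R$. Then $\widetilde W=W$ on $\mathbb R_+$, $\widetilde W$ is deterministic on $\mathbb R_-$, and
$$S_t:=S(t,\mathcal X_t)=\widetilde W_t-\widetilde W_{t-N(t)} .$$
Throughout the proof, $\beta_t:=L\,m(S_t)$.

*Step 1: the trend persists.* Let $\xi\equiv L/(2\theta)$, so that $\widetilde W_s=Ls$ for $s\le0$. Let $B:=W^\beta$, extended by $0$ to negative times, and let $\varsigma$ be the first time at which $S_t\le1$. For large $t_0$, we have $S_0=LN(0)>1$. Up to time $\varsigma$, we have $\beta=L$, and therefore $S_t=LN(t)+B_t-B_{t-N(t)}$.

For $t\in[n,n+1]$, the time $t-N(t)$ lies in $[n-N(n),n-N(n)+1]$. Let $O_n$ be the sum of $\sup_{0\le u\le1}|B_{r+u}-B_r|$ over the two values $r=n$ and $r=n-N(n)$. On the event $\{n\le\varsigma\le n+1\}$,
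$$B_n-B_{n-N(n)}\le1-LN(n)+O_n .$$
Under $\mathbb P^\beta$, the left-hand side is a centered Gaussian variable with variance at most $N(n)$. All exponential moments of $O_n$ are bounded uniformly in $n$ and $t_0$. The exponential Chebyshev inequality with parameter $L$, followed by Hölder's inequality with exponent $p>1$, gives
$$\mathbb P^\beta(n\le\varsigma\le n+1)\le C_p\,e^{-L^2N(n)+pL^2N(n)/2}=C_p\,(t_0+n)^{-AL^2(1-p/2)} .$$
Since $AL^2>2$, we can choose $p$ with $AL^2(1-p/2)>1$. We then fix $t_0$ so large that these bounds sum to at most $\frac14$ over $n\ge0$. It follows that
$$\mathbb E^\beta m(S_t)\ge\tfrac12\qquad\text{for all }t\ge0. \tag{6.2}$$
For the initial path $\mathbf 0$, the symmetry $W\mapsto-W$ gives instead $\mathbb E^\beta m(S_t)=0$.

*Step 2: following the trend is optimal.* For any initial path, set
$$F_t:=\int_t^Tg(s)\,m(S_s)\,ds,\qquad Y_t:=\mathbb E^\beta[F_t\,|\,\mathcal F_t].$$
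Then $Y_T=0$ and $dY_t=-(g(t)+LZ_t)\,m(S_t)\,dt+Z_t\,dW_t$ for some $Z\in\mathbb H^2$. We show that $|Z_t|\le\varepsilon(t)$.

For $s\le T$, the Malliavin derivative of $S_s$ is $D_tS_s=\mathbf 1_{J_t}(s)$, where $J_t:=\{s\in[t,T]:s-N(s)<t\}$. Since $N'\le\frac12$, the length of $J_t$ is at most $2N(t)$.

Let $\mathcal E_T:=d\mathbb P^\beta/d\mathbb P$. As $m$ and $m'$ are bounded, $\mathcal E_TF_0$ belongs to the Malliavin space $\mathbb D^{1,2}$, and
$$D_t\log\mathcal E_T=\beta_t+\int_{J_t}Lm'(S_s)\,dW^\beta_s .$$
The martingale $\mathbb E[\mathcal E_TF_0\,|\,\mathcal F_t]$ has integrand $\mathcal E_t\big(Z_t+\beta_t\,\mathbb E^\beta[F_0\,|\,\mathcal F_t]\big)$. By the Clark–Ocone formula, this integrand equals $\mathbb E[D_t(\mathcal E_TF_0)\,|\,\mathcal F_t]$. We obtain the formula of Ocone and Karatzas [16]:
$$Z_t=\mathbb E^\beta\Big[\int_{J_t}g(s)\,m'(S_s)\,ds+F_t\int_{J_t}Lm'(S_s)\,dW_s^\beta\,\Big|\,\mathcal F_t\Big].$$
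Here $F_0$ has been replaced by $F_t$, because $F_0-F_t$ is $\mathcal F_t$-measurable. Since $|F_t|\le\int_t^\infty g(s)\,ds=\frac{c_1}\kappa(t_0+t)^{-\kappa}$, we get
$$|Z_t|\le\frac{2c_1}\kappa\,(t_0+t)^{-\kappa}\Big(1+L\sqrt{2N(t)}\Big).$$
As $\kappa>\theta A$, we can fix $c_1$ so small that this is at most $\varepsilon(t)$ for all $t\ge0$, whatever $T$ is. By (6.1), $(Y,Z)$ solves (3.2). Hence
$$u^{T,0}(0,\cdot)=\int_0^Tg(s)\,\mathbb E^\beta m(S_s)\,ds .$$

*Step 3: conclusion.* By Steps 1 and 2, $u^{T,0}(0,\mathbf 0)=0$. Theorem 3.4 then gives $v(0,\xi)=\lim_{T\to\infty}u^{T,0}(0,\xi)$. For $\xi\equiv L/(2\theta)$, (6.2) yields
$$\mathrm{Err}^{T,0}(0,\xi)=\int_T^\infty g(s)\,\mathbb E^\beta m(S_s)\,ds\ge\frac{c_1}{2\kappa}\,(t_0+T)^{-\kappa}.\qquad∎$$

## 7 Further results

### 7.1 Smooth Hamiltonians

Under (3.3), the error term in (4.3) can be controlled by the size of the difference of the two fields. This gives a true contraction.

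*Proof of Theorem 3.4 (ii).* Let $u:=u^{T,\varphi}$ and $w:=u-U$, with $U=v-\Lambda$. Use Proposition 4.3 with $\theta_1=\theta/2$ and $q=1$. For $\tau<T$ and $0<\mu\le\nu\theta_1/2$, set
$$\Theta:=1+\sup_{\tau\le t\le T}e^{\mu(T-t)}[w(t)]_a<\infty .$$

*Step 1.* We claim that, for $t\in[\tau,T]$, $|\xi|_\theta,|\xi'|_\theta\le R_1$ and $|\xi-\xi'|_\theta\le1$,
$$|w(t,\xi)-w(t,\xi')|\le C\,\Theta\,e^{-\mu(T-t)}\,|\xi-\xi'|_\theta^\nu, \tag{7.1}$$
with $C$ independent of $N$, $a$ and $\mu$.

Use the coupling started from $(t,\xi,\xi')$ and the intervals $I_k$ from the proof of Proposition 5.1. Let $(Y,Z)$ and $(Y',Z')$ correspond to $u$ along $\mathcal X$ and $\mathcal X'$, as in (5.4). Let $(\tilde Y,\tilde Z)$ and $(\tilde Y',\tilde Z')$ correspond to $U$. Set $y:=Y-\tilde Y$, $z:=Z-\tilde Z$, and
$$\beta_s:=\int_0^1\nabla_zH(s,\mathcal X_s,\tilde Z_s+rz_s)\,dr .$$
Define $y',z',\beta'$ in the same way from the primed processes. Then $\beta,\beta'\in\mathcal P$, and
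$$dy=z\cdot dW^\beta,\qquad dy'=z'\cdot(\beta-\beta'+h)\,ds+z'\cdot dW^\beta. \tag{7.2}$$

By (5.2), $|y'_s-w(t+k,\mathbf 0)|\le CV(\mathcal X'_s)\sup_{r\in I_k}[w(r)]$ on $I_k$. Lemma A.1 (ii) therefore gives
$$\mathbb E^\beta\int_{I_k}|z'_s|^2ds\le C\Theta^2e^{-2\mu(T-t-k)}. \tag{7.3}$$

By Proposition 5.3 and Lemma 5.2, $|Y-Y'|\le C(V(\mathcal X)+V(\mathcal X'))|\mathcal D|_\theta$ and $|Z'|\le CV(\mathcal X')$. Hence the drift of $Y-Y'$ under $\mathbb P^\beta$ is bounded by $2L|Z-Z'|+CV(\mathcal X')|\mathcal D|_\theta$. The same bounds hold for the processes associated with $U$. Lemmas A.1 (ii), 4.1 and 4.2 give
$$\mathbb E^\beta\int_{I_k}\big(|Z_s-Z'_s|^2+|\tilde Z_s-\tilde Z'_s|^2\big)ds\le Ce^{-2\theta_1k}|\xi-\xi'|^2_\theta .$$
By (3.3) and Jensen's inequality,
$$\mathbb E^\beta\int_{I_k}|\beta_s-\beta'_s+h_s|^2ds\le Ce^{-2\nu\theta_1k}|\xi-\xi'|_\theta^{2\nu}. \tag{7.4}$$

Finally, $\mathbb E^\beta|y_T-y'_T|\le Ce^{-\theta_1(T-t)}|\xi-\xi'|_\theta$. Take expectations in (7.2), and use (7.3), (7.4) and the Cauchy–Schwarz inequality. The series $\sum_ke^{(\mu-\nu\theta_1)k}$ is bounded uniformly in $\mu\le\nu\theta_1/2$, so (7.1) follows.

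*Step 2.* By (7.1), we can fix $N\ge N_1$, independently of $\mu$, such that $\omega_N(w(s))\le\frac1{16}\Theta e^{-\mu(T-s)}$ for $s\in[\tau,T]$. Then (5.1) and (4.3) give
$$e^{\mu(T-t)}[w(t)]_a\le e^{\mu N}\Big(1-\frac\delta{16}\Big)\Theta,\qquad\tau\le t\le T-N.$$
Choose $\mu$ so small that $e^{\mu N}(1-\frac\delta{16})<1$. For $t>T-N$, the left-hand side is bounded by Proposition 5.3. Hence $\Theta$ is bounded uniformly in $\tau$ and $T$. We conclude by (5.6). ∎

### 7.2 Representation of $\Lambda$

The formula below appears in [14, Theorem 7.8] under three further hypotheses: finite delay, mixing in total variation, and the existence of $\zeta$. None of them has to be assumed.

**Proposition 7.1.** *Under Assumptions 1 and 2, there is a unique family $(m_t)_{t\in\mathbb R}$ of probability measures on $\mathcal C_\theta$ with $m_sP_{s,t}=m_t$ for $s\le t$ and $\sup_tm_t(V)<\infty$. The function*
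$$\bar\Lambda(T):=\int_0^T\int_{\mathcal C_\theta}H\big(t,\chi,\zeta(t,\chi)\big)\,m_t(d\chi)\,dt$$
*differs from $\Lambda$ by a bounded function.*

*Proof.* Apply Propositions 5.3 and 5.4 with $H=0$. They give $[P_{s,t}\varphi]\le C(1+t-s)^{-\kappa}$ for all $1$-Lipschitz $\varphi$. By Kantorovich duality, the Wasserstein distance satisfies
$$\mathcal W_1(\pi P_{s,t},\pi'P_{s,t})\le C(1+t-s)^{-\kappa}\big(\pi(V)+\pi'(V)\big)$$
for all probability measures $\pi,\pi'$. This proves uniqueness.

Together with Lemma 4.1, it also shows that $\delta_{\mathbf 0}P_{s,t}$ is Cauchy as $s\to-\infty$. The limits $m_t$ have bounded first moments. They satisfy $m_sP_{s,t}=m_t$, because $P_{s,t}$ maps Lipschitz functions to Lipschitz functions.

Finally, take expectations in (1.1) between the times $0$ and $T$, with the initial path distributed according to $m_{0\wedge T}$. Since $|H(t,\chi,\zeta(t,\chi))|\le CV(\chi)$, all terms are integrable, and
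$$\bar\Lambda(T)-\Lambda(T)=m_0(v(0))-m_T(v(T)).$$
The right-hand side is bounded. ∎

## A Appendix

**Lemma A.1.** *Let $\beta\in\mathcal P$.*

*(i) If $Z\in\mathbb H^2$ under $\mathbb P$, then $\int Z\cdot dW^\beta$ is a $\mathbb P^\beta$-martingale.*

*(ii) Let $dy=g\,ds+z\cdot dW^\beta$ on an interval $I$ of length at most $1$, with $\int_I|z_s|^2ds<\infty$ a.s. Suppose that $|g|\le A|z|+B$ on $I$, for nonnegative random variables $A,B$. Then*
$$\mathbb E^\beta\int_I|z_s|^2ds\le4\,\mathbb E^\beta\Big[(1+A^2)\sup_Iy^2\Big]+2\,\mathbb E^\beta B^2 .$$

*Proof.* (i) This is [14, Lemma A.2]. Since $d\mathbb P^\beta/d\mathbb P\in L^2(\mathbb P)$, the variable $(\int|Z|^2ds)^{1/2}$ is $\mathbb P^\beta$-integrable, and the Burkholder–Davis–Gundy inequality applies.

(ii) Apply Itô's formula to $y^2$ up to localizing stopping times, and use
$$2|yg|\le\tfrac12|z|^2+(1+2A^2)\,y^2+B^2 .$$
Conclude by monotone convergence. ∎
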